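\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\LARGE The transition in {\boldmath$\theta$} of SU({\boldmath$N$}) gauge theories\\[2mm] from finite volumes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anomaly matching and the analysis of 't~Hooft fluxes indicate that ${\rm SU}(N)$ gauge theory has a phase transition in $\theta$ and breaks CP at $\theta=\pi$. These arguments make assumptions about the infinite volume theory at nonzero $\theta$. We replace them by inequalities in finite volumes. On every torus, the periodic partition function is shown to obey $Z(2L_1,L_2,L_3,2L_4)\le\frac58Z(L_1,L_2,L_3,L_4)^4$ at some $\theta$, which is $\pi$ for even $N$. As a consequence, one inequality at $\theta=0$ forces Lee--Yang zeros to accumulate at a real $\theta_c\in(0,\pi]$. We also prove that the vacuum energy has a cusp at $\theta=\pi$ if the twisted partition functions are close enough to the two-phase form at one length scale. For even $N$, confinement and a bound on the thermal spectrum imply a doubling of the low-lying levels at $\theta=\pi$, even without a mass gap. We construct a lattice $\theta$-term to which the proofs apply exactly, and verify the finite volume conditions at strong coupling.
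\end{abstract}

\section{Motivation}

The vacuum of 4D Yang-Mills theory is believed to change its character as $\theta$ goes from $0$ to $2\pi$. At large $N$, two branches of the vacuum energy cross at $\theta=\pi$ and CP is spontaneously broken~\cite{Witten}. For finite $N$, a transition was anticipated by 't~Hooft~\cite{tHooft}, and the same expectation follows from the anomalies of the center symmetry~\cite{GKKS,CFLS}. There is also numerical evidence for CP violation at $N=2$~\cite{numerics}.

Kitano, Suyama and Yamada~\cite{KSY} approached the problem through finite size effects on $T^4$. They observed that confinement at $\theta=0$ makes the ${\rm SU}(N)/\mathbb{Z}_N$ partition function differ by a finite factor between $\theta=0$ and $2\pi$. They inferred either a first order transition or a closing of the gap. Their conclusion of CP violation assumes a mass gap for all $\theta$, a single transition, and the insensitivity of local physics to the twists. The cusp is obtained by matching to a two-phase ansatz for all large volumes.

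Later work has sharpened the picture. C\'ordova and Ohmori~\cite{CO} excluded a gapped, confining and CP symmetric vacuum at $\theta=\pi$ for even $N$, assuming that a gapped phase is described by a topological field theory. A gapless confining vacuum remains open in their analysis. Cox, Poppitz and Wandler~\cite{CPW} derived an exact two-fold degeneracy for even $N$ on a torus with magnetic flux, and passed to the untwisted theory by assuming that the infinite volume limit is unique. Gapped phases were classified by their flux free energies in~\cite{NTU}, the anomaly was established on the lattice in~\cite{Abe}, and zeros in complex $\theta$ were studied at large $N$ in~\cite{OY}.

In this paper, we derive the infrared statements instead of assuming an infrared description. The inputs are the fractional instanton number, the existence of a transfer matrix along each axis, and a finite free energy at imaginary $\theta$. We obtain four results.
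\begin{enumerate}
\item The \emph{untwisted} partition function obeys the bound (\ref{main}) on every torus, with no dynamical assumption.
\item The single inequality (\ref{seed}) at $\theta=0$, where there is no sign problem, implies a phase transition in the sense of Yang and Lee~\cite{YL} at some $\theta_c\in(0,\pi]$. Neither a gap nor confinement is assumed at $\theta\ne0$.
\item The conditions (\ref{two}) and (\ref{small}) at one length scale imply a first order transition with spontaneous CP violation at $\theta=\pi$, for any $N\ge2$. The gap and confinement near $\theta=\pi$ are part of the conclusion.
\item For even $N$, a theory which confines at $\theta=\pi$ in the sense of 't~Hooft, and has a bounded thermal sum at temperature $1/L$, cannot have a ground state isolated on the scale $1/L$. This constrains the gapless case left open in~\cite{CO}.
\end{enumerate}
We do not verify the conditions of the second and third results near the continuum limit, where either one would imply a mass gap.

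We use the doubling method of OpenAI's proof of the Haldane gap~\cite{OpenAI}, which has been extended to higher dimensions and other models~\cite{Grover,Lu}. Grover~\cite{Grover} also obtained a finite size test for the breaking of an internal Abelian symmetry, by summing over its twists. Our test is different. The broken symmetry reverses the orientation, the two vacua are told apart by the Witten effect, and the dependence on $\theta$ is controlled well enough to yield the cusp.

Section~\ref{setup} states the properties of the partition functions which we use. The four results are derived in section~\ref{large}. Section~\ref{lattice} gives a lattice theory in which those properties hold exactly.

\section{Twisted ${\rm SU}(N)$ gauge theory on $T^4$}\label{setup}

Let $B=(L_1,L_2,L_3,L_4)$ be a periodic box of volume $V$, and let $D_\mu B$ be the box with $L_\mu$ doubled. A hypercube is denoted by its side $L$. We need only the twists $n_{12}=m$ and $n_{34}=k$, which are integers modulo $N$. The partition function is written as $Z_{m,k}(\theta;B)$, and we set $Z:=Z_{0,0}$ and $\omega:=e^{2\pi i/N}$. The following three properties are all that we use.

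\begin{itemize}
\item[(I)] The Pontryagin index is fractional:
\begin{equation}
Z_{m,k}(\theta;B)=\sum_{P\in-mk/N+\mathbb{Z}}c_P\,e^{i\theta P},\qquad c_P=c_P(m,k;B)\ge0 .
\end{equation}
\item[(II)] Any axis can serve as time. For real $\theta$ and $\mu=3$ or $4$,
\begin{equation}
Z_{m,k}(\theta;B)=\sum_i\omega^{ke_i}e^{-L_\mu E_i}.
\end{equation}
The sum converges absolutely, and the energies $E_i\in\mathbb{R}$ and electric fluxes $e_i\in\mathbb{Z}_N$ do not depend on $k$ or $L_\mu$. For $\mu=1$ or $2$, the same holds with $m$ and $k$ exchanged.
\item[(III)] There is a constant $K$ with $\sum_Pc_Pe^{|P|}\le e^{KV}$ for all twists and all boxes considered. Thus $Z_{m,k}$ is holomorphic and bounded by $e^{KV}$ for $|{\rm Im}\,\theta|<1$.
\end{itemize}
In the continuum, (I) and (II) are the standard properties of the twisted path integral~\cite{tHooft,vanBaal}, and (III) is the stability of the theory at imaginary $\theta$. On the lattice, all three are proved in section~\ref{lattice}.

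The partition function with electric flux $e$ is
\begin{equation}
Z_m^e:=\frac1N\sum_k\omega^{-ek}Z_{m,k}=\sum_{i:\,e_i=e}e^{-L_4E_i},\qquad \sum_eZ_m^e=Z_{m,0}.
\end{equation}
It is non-negative for real $\theta$. By (I), we have $Z_{m,k}(\theta+2\pi)=\omega^{-mk}Z_{m,k}(\theta)$ and $Z_{m,k}(-\theta)=Z_{m,k}(\theta)^*$. These give the Witten effect and the action of CP,
\begin{equation}
Z_m^e(\theta+2\pi)=Z_m^{e+m}(\theta),\qquad Z_m^e(-\theta)=Z_m^{-e}(\theta),
\end{equation}
and hence
\begin{equation}
Z_1^{-1-e}(\theta)=Z_1^{e}(2\pi-\theta).\label{pair}
\end{equation}
At $\theta=\pi$, this is the degeneracy discussed in~\cite{CPW}.

Using (II) with $\mu=4$ and with $\mu=1$, we find $0\le Z_{m,0}\le Z$. Property (II) also shows that $Z^{1/V}$ does not increase with any side. The vacuum energy density $F(\theta):=-\lim V^{-1}\log Z$ therefore exists, possibly as $+\infty$, and satisfies $F\ge-V^{-1}\log Z(B)$ for every box.

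\section{Large volume limit}\label{large}

Throughout this section, $L_j:=2^jL_0$ and $V_j:=L_j^4$ for a chosen $L_0$. The parameter $\theta$ is real unless stated otherwise.

\subsection{The partition function}

Fix a box $B$. We first find a value of $\theta$ at which no electric flux dominates the sector $m=1$. The sets
\begin{equation}
O_e:=\{\theta\in[0,\pi]\ :\ Z_1^e(\theta;B)>\tfrac12Z_{1,0}(\theta;B)\}
\end{equation}
are disjoint and open in $[0,\pi]$. At $\theta=0$, all $Z_{1,k}$ are non-negative, so $Z_1^e\le Z_1^0$ and $0\notin O_e$ for $e\neq0$. On the other hand, (\ref{pair}) shows that $\pi\notin O_0$. Since the interval is connected, some $\theta_*\in[0,\pi]$ belongs to none of the $O_e$. For even $N$, the map $e\mapsto-1-e$ has no fixed point, and we can take $\theta_*=\pi$.

Doubling $L_4$ squares every Boltzmann weight. At $\theta_*$, we thus have
\begin{equation}
Z_{1,0}(D_4B)\le\sum_eZ_1^e(B)^2\le\tfrac12Z_{1,0}(B)^2\le\tfrac12Z(B)^2 .\label{half}
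\end{equation}

The magnetic flux is removed by taking the first axis as time. For any box $B'$, write $Z=\sum_ix_i$ and $Z_{1,0}=\sum_i\omega^{e_i}x_i$ with $x_i>0$. Then
\begin{equation}
Z_{1,0}(B')^2=\Big|\sum_i\omega^{e_i}x_i\Big|^2\ge\sum_ix_i^2-\sum_{i\ne l}x_ix_l=2Z(D_1B')-Z(B')^2 .\label{twist}
\end{equation}
A $\mathbb{Z}_2$ analogue of this step appears in~\cite{Grover}. We apply it to $B'=D_4B$, and use (\ref{half}) and $Z(D_4B)\le Z(B)^2$. This gives $2Z(D_1D_4B)\le(1+\frac14)Z(B)^4$, which is our first result.

\medskip\noindent
\emph{For every box there is a $\theta_*\in[0,\pi]$, equal to $\pi$ for even $N$, such that}
\begin{equation}
Z(\theta_*;2L_1,L_2,L_3,2L_4)\le\frac58\,Z(\theta_*;L_1,L_2,L_3,L_4)^4 .\label{main}
\end{equation}

No twist appears in (\ref{main}), and the vacuum energy cancels between the two sides. A unique gapped vacuum would give the ratio $1$ in place of $5/8$, and two gapped vacua would give $1/8$. In terms of the free energy, (\ref{main}) implies
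\begin{equation}
F(\theta_*)\ge-\frac1V\log Z(\theta_*;B)+\frac{\log(8/5)}{4V}.
\end{equation}
A correction of order $1/V$ was found in~\cite{KSY} for the confining ${\rm SU}(N)/\mathbb{Z}_N$ theory. We see that a correction at least this large is unavoidable in the ${\rm SU}(N)$ theory itself, in any phase.

\subsection{Mass gap}\label{gap}

The value $\theta_*$ may depend on the box. To find a fixed transition point, we use the doubling criterion of~\cite{OpenAI,Grover}. This subsection is a version of their argument, included because we need it as a recursion for the single quantity
\begin{equation}
\sigma(\theta;L):=\log\frac{Z(\theta;L)^{16}}{Z(\theta;2L)}\ge0 .
\end{equation}
We set $\sigma=\infty$ if $Z$ vanishes. The recursion is
\begin{equation}
\sigma(L)\le\frac1{100}\quad\Longrightarrow\quad100\,\sigma(2L)\le\big(100\,\sigma(L)\big)^2 .\label{rec}
\end{equation}

To prove it, let $p_i$ be the normalized Boltzmann weights along the axis $\mu$, and define $s_\mu$ by $e^{-s_\mu(B)}:=\sum_ip_i^2=Z(D_\mu B)/Z(B)^2$. The inequality $\sum_{i\ne l}p_i^2p_l^2\le\frac12(\sum_{i\ne l}p_ip_l)^2$ reads $1-e^{-s_\mu(D_\mu B)}\le\frac12(e^{s_\mu(B)}-1)^2$. Therefore,
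\begin{equation}
s_\mu(D_\mu B)\le\tfrac23s_\mu(B)^2\qquad\text{if }s_\mu(B)\le\tfrac15 .
\end{equation}
For a box of volume $vL^4$ with all sides at least $L$, put
\begin{equation}
d(B):=16\left[\log Z(L)-v^{-1}\log Z(B)\right]\ge0 .
\end{equation}
It obeys $d(D_\mu B)=d(B)+8s_\mu(B)/v$. Let $B_r$ have its first $r$ sides equal to $4L$ and the others equal to $2L$, and let $d_r:=d(B_r)$. Then $d_0=\sigma(L)$ and $16(d_4-d_0)=\sigma(2L)$. Writing $B_r=D_{r+1}B'$, we have $s_{r+1}(B')\le2^rd_r$. Hence, as long as $2^rd_r\le1/5$,
\begin{equation}
d_{r+1}-d_r=2^{-r-1}s_{r+1}(B_r)\le\tfrac13\,2^rd_r^2,\qquad r=0,1,2,3 .
\end{equation}
Induction gives $d_r\le1.1\,\sigma(L)$, so that $\sigma(2L)\le80\,(1.1\,\sigma(L))^2$. This proves (\ref{rec}).

Now define
\begin{equation}
\cT:=\bigcup_j\cT_j,\qquad\cT_j:=\{\theta\ :\ \sigma(\theta;L_j)<1/100\}.
\end{equation}
The $\cT_j$ are open, and they increase with $j$ by (\ref{rec}). A compact subset of $\cT$ thus lies in one $\cT_j$. On such a subset, (\ref{rec}) gives
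\begin{equation}
\sigma(\theta;L_j)\le e^{-cL_j}\label{decay}
\end{equation}
for large $j$, with some $c>0$.

On a hypercube, $s_\mu\le\sigma/8$, and the largest $p_i$ is at least $e^{-s_\mu}$. For $\theta\in\cT$ and large $j$, the spatial torus $L_j^3$ therefore has a unique ground state, with
\begin{equation}
e^{-L_j(E_1-E_0)}\le e^{\sigma/8}-1\le e^{-cL_j}.
\end{equation}
The gap is thus at least $c$. Moreover, (\ref{twist}) gives $Z_{1,0}/Z\to1$, which is 't~Hooft's criterion for confinement.

\subsection{Phase transition}\label{LY}

Suppose that, for one value of $L_0$,
\begin{equation}
Z(0;2L_0)>e^{-1/100}\,Z(0;L_0)^{16}.\label{seed}
\end{equation}
This holds for large $L_0$ whenever $\log Z+VF\to0$ at $\theta=0$, the usual behavior of a unique gapped vacuum.

The condition says that $0\in\cT$. The whole interval $[0,\pi]$ cannot lie in $\cT$. If it did, it would lie in one $\cT_j$, whereas (\ref{main}) and two further doublings give $\sigma(\theta_*;L_j)\ge4\log(8/5)$. Since $\cT$ is open, there is a smallest positive $\theta_c\notin\cT$, and $\theta_c\le\pi$.

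We now show that zeros of $Z$ accumulate at $\theta_c$. The idea that analyticity propagates exponential decay goes back to~\cite{PL}. We use the two-constants theorem~\cite{Ransford}: if a holomorphic function is bounded by $G$ in a domain, and by $\eps$ on a part of the boundary which has harmonic measure $u$ at a point, then it is bounded by $\eps^uG^{1-u}$ at that point.

Take $0<r<\min(1,\theta_c)$. Assume that, for infinitely many $j$, neither $Z(\theta;L_j)$ nor $Z(\theta;L_{j+1})$ vanishes in the complex disc $|\theta-\theta_c|<r$. Their logarithms, chosen real on the real diameter, are then holomorphic in the disc, and so is $\sigma(\theta;L_j)$.

The segment $J:=[\theta_c-r/2,\theta_c-r/4]$ lies in $\cT$. On $J$, (\ref{decay}) holds, and hence $\log Z=O(V)$. By (III), $KV-\log|Z|$ is a non-negative harmonic function in the disc. Harnack's inequality bounds it by $O(V)$ at the center. The Borel--Carath\'eodory inequality then gives $|\log Z|=O(V)$ for $|\theta-\theta_c|\le3r/4$.

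We apply the two-constants theorem in this smaller disc, slit along $J$. It gives
\begin{equation}
\sigma(\theta_c;L_j)\le e^{-ucL_j}\,O(V_j)^{1-u},
\end{equation}
where $u>0$ does not depend on $j$. The right-hand side tends to zero, so $\theta_c\in\cT$. This is a contradiction, and we arrive at the second result.

\medskip\noindent
\emph{If (\ref{seed}) holds, there is a $\theta_c\in(0,\pi]$ with the following properties. For $|\theta|<\theta_c$, the large tori $L_j^3$ have a unique ground state and a gap bounded below in $j$, and the theory confines. At $\theta_c$, we have $\sigma(\theta_c;L_j)\ge1/100$ for all $j$. Every complex neighborhood of $\theta_c$ contains a zero of $Z(\theta;L_j)Z(\theta;L_{j+1})$ for all large $j$.}

\subsection{Spontaneous CP violation}\label{CP}

At a first order transition, the partition function is expected to be a sum of two exponentials~\cite{BK,KSY}. We show that it suffices to know this approximately, at one length scale. The two branches are separated by their electric flux in the sector $m=1$. On a hypercube of side $L$ and volume $V$, define
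\begin{equation}
e^{-Vf_L(\theta)}:=Z_1^0(\theta;L),\qquad\lambda:=Z_1^0(\pi;L),\qquad M:=KV-\log\lambda\ge0,
\end{equation}
and
\begin{equation}
a(\theta):=Z_1^0(\theta;L)/\lambda,\qquad b(\theta):=Z_1^{-1}(\theta;L)/\lambda=a(2\pi-\theta).
\end{equation}
Fix a number $q>0$, an estimate of the order parameter. Let $I_L:=[\pi-\eta,\pi+\eta]$ with $\eta:=10/(qV)$. We require that $\eta\le1$ and that $Z_1^0>0$ on $I_L$.

The first condition is that, for some $\eps>0$,
\begin{equation}
\left|\lambda^{-v}Z_{m,k}(\theta;B)-a(\theta)^v-\omega^{-mk}b(\theta)^v\right|\le\eps\label{two}
\end{equation}
for all $m,k$, all $\theta\in I_L$, and all boxes with sides in $\{L,2L,\dots,5L\}$. Here $vV$ is the volume of $B$. The second condition is
\begin{equation}
\delta:=\sqrt\eps\,(1+M)\le\delta_*,\qquad|f_L'(\theta)-q|\le q/4\quad\text{on }I_L .\label{small}
\end{equation}
The constant $\delta_*>0$ depends only on $N$, and is chosen small enough for the steps below. We assume (\ref{two}) and (\ref{small}) for $L=L_0$ only.

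In the first two steps, we fix $\theta$ and use only (\ref{two}) and $|\log a|,|\log b|\le15$. We write $z:=\lambda^{-v}Z$ for any of the partition functions. Constants in $O(\cdot)$ depend only on $N$, and in the first step on $R$.

\paragraph{Longer boxes.}
We claim that (\ref{two}) holds with error $O(\eps)$ for sides in $\{L,2L,\dots,RL\}$, for any fixed integer $R$.

We extend the range of one side at a time. By symmetry between $m$ and $k$, it is enough to treat $\mu=3,4$. Let $L_\mu=tL$, let the other sides have product $wL^3$, and put $\alpha:=a^w$ and $\gamma:=b^w$. By (II), there are $x_i>0$ such that
\begin{equation}
z_{m,k}=\sum_i\omega^{ke_i}x_i^t=\alpha^t+\omega^{-mk}\gamma^t+O(\eps),\qquad t=1,\dots,5 .\label{mom}
\end{equation}
The case $k=0$, $t=1$ bounds the $x_i$. The polynomial $\Pi(x):=x(x-\alpha)^2(x-\gamma)^2$ is non-negative for $x\ge0$, and (\ref{mom}) with $k=0$ gives
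\begin{equation}
\sum_i\Pi(x_i)=O(\eps).\label{filter}
\end{equation}
For $t\le R$, divide $x^t$ by $\Pi$ as $x^t=\Pi(x)Q_t(x)+R_t(x)$. The remainder $R_t$ is a combination of $x,\dots,x^4$, and it equals $x^t$ at $\alpha$ and $\gamma$. In $\sum_i\omega^{ke_i}x_i^t$, the term with $\Pi$ contributes $O(\eps)$ by (\ref{filter}). The remainder contributes $\alpha^t+\omega^{-mk}\gamma^t+O(\eps)$ by (\ref{mom}). This proves the claim.

\paragraph{Squaring the error.}
Take $R=10$. The Fourier transform of (\ref{mom}) in $k$ is
\begin{equation}
z_m^e=\sum_{i:\,e_i=e}x_i^t=\delta_{e,0}\,\alpha^t+\delta_{e,-m}\,\gamma^t+O(\eps).
\end{equation}
For $e\neq0,-m$, the $x_i$ sum to $O(\eps)$, so $z_m^e=O(\eps^2)$ for $t\ge2$. For $m\ne0$ and $e=0$, the largest weight obeys $x_{\max}\ge\sum x_i^2/\sum x_i=\alpha-O(\eps)$. The other weights in this sector then sum to $O(\eps)$, and $z_m^0=x_{\max}^t+O(\eps^2)$ for $t\ge2$. The same applies to $e=-m$.

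We now restrict all sides to $\{2L,\dots,10L\}$, and write $\simeq$ for equality up to $O(\eps^2)$. With $X_m:=z_m^0$ and $Y_m:=z_m^{-m}$, we have shown that
\begin{equation}
z_{0,k}\simeq z_{0,0},\qquad z_{m,k}\simeq X_m+\omega^{-mk}Y_m\quad(m\ne0).
\end{equation}
Up to $O(\eps^2)$, each of $X_m$ and $Y_m$ is of the form $x^t$ as a function of $L_3$, and also as a function of $L_4$. The axes $1$ and $2$ give in the same way
\begin{equation}
z_{m,0}\simeq z_{0,0},\qquad z_{m,k}\simeq\tilde X_k+\omega^{-mk}\tilde Y_k\quad(k\ne0),
\end{equation}
where $\tilde X_k$ and $\tilde Y_k$ have this form as functions of $L_1$ and of $L_2$. Comparing the two descriptions, we find for $m\ne0$ that
\begin{equation}
X_m+Y_m\simeq z_{0,0}\simeq\tilde X_1+\tilde Y_1,\qquad X_m+\omega^{-m}Y_m\simeq z_{m,1}\simeq\tilde X_1+\omega^{-m}\tilde Y_1 .
\end{equation}
The fractional index enters here: since $\omega^{-m}\ne1$, these relations force $X_m\simeq\tilde X_1$ and $Y_m\simeq\tilde Y_1$.

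It follows that $z_{m,k}\simeq X_1+\omega^{-mk}Y_1$ for all twists, and that $X_1$ and $Y_1$ have the form $x^t$ along all four axes. They are bounded away from zero. Hence $v^{-1}\log X_1$ and $v^{-1}\log Y_1$ change only by $O(\eps^2)$ when a side is changed, and we may evaluate them on the hypercube $2L$:
\begin{equation}
z_{m,k}\simeq X(\theta)^{v/16}+\omega^{-mk}X(2\pi-\theta)^{v/16},\qquad X(\theta):=\frac{Z_1^0(\theta;2L)}{\lambda^{16}} .\label{squared}
\end{equation}
By (\ref{two}), $X=a^{16}+O(\eps)$, and in particular $X(\pi)=1+O(\eps)$. Dividing (\ref{squared}) by $X(\pi)^{v/16}$ gives the condition (\ref{two}) at the scale $2L$, with $\eps$ replaced by $C\eps^2$. Here $C$ depends only on $N$.

\paragraph{The slope.}
Quantities at the scale $L_j$ will carry the index $j$. We show by induction that (\ref{two}) holds at every scale, and that $|f_j'-q|\le q/2$ on $I_j$. The latter bound gives $|\log a|,|\log b|\le15$ on $I_j$, so the two steps above apply. They yield
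\begin{equation}
\eps_{j+1}=C\eps_j^2,\qquad M_{j+1}=16M_j+O(\eps_j),\qquad\delta_{j+1}\le16\sqrt{C\eps_j}\,\delta_j\le\tfrac12\delta_j .\label{flow}
\end{equation}

To control the slope, consider $g:=X-a^{16}$. It is $O(\eps_j)$ on $I_j$. By (III), it is holomorphic and bounded by $G:=2e^{16M_j}$ for $|{\rm Im}\,\theta|<1$. Take a disc of radius $r=\eta_j/2$ about a point of $I_{j+1}$. In either half disc, the harmonic measure of the semicircle is at most $4\rho/(\pi r)$ at a distance $\rho$ from the center. With $\rho=r/(1+\log(G/\eps_j))$, the two-constants theorem gives $g=O(\eps_j)$ on the circle of radius $\rho$. Cauchy's estimate then gives
\begin{equation}
g'=O\!\left(\frac{\eps_j\,(1+M_j+\log\eps_j^{-1})}{\eta_j}\right)=O(qV_j\delta_j)\qquad\text{on }I_{j+1}.
\end{equation}
Since
\begin{equation}
f_{j+1}'=-\frac{X'}{16V_jX}=\frac{f_j'\,a^{16}-g'/(16V_j)}{a^{16}+g},
\end{equation}
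we obtain $f_{j+1}'-f_j'=O(q\delta_j)$ on $I_{j+1}$. By (\ref{flow}), these changes add up to less than $q/4$ for small $\delta_*$. This closes the induction.

The limit $q_\infty:=\lim_jf_j'(\pi)$ therefore exists and lies in $[q/2,3q/2]$. For $j>l$, we have $f_j'-f_l'=O(q\delta_l)$ on $I_j$. Since $f_l'$ is continuous and $I_j$ shrinks to the point $\pi$, letting first $j$ and then $l$ grow gives
\begin{equation}
\sup_{I_j}|f_j'-q_\infty|\to0 .\label{slope}
\end{equation}
The window $I_j$ contracts by a factor $2^4$ at each step, as expected at a discontinuity fixed point~\cite{NN}.

\paragraph{The vacuum energy.}
At $\theta=\pi$, we have $Z(\pi;L_j)=(2+O(\eps_j))\lambda_j$ and $f_{j+1}(\pi)-f_j(\pi)=O(\eps_j/V_j)$. Thus
\begin{equation}
F(\pi)=f_j(\pi)+o(1/V_j).\label{Fpi}
\end{equation}

Next, let $\theta<\pi$ be close to $\pi$, and choose $j$ with $\theta\in I_j\setminus I_{j+1}$. Then $\pi-\theta$ is of order $1/V_j$, and the bound on the slope gives $a^{16}\ge e^5$ and $b^{16}\le e^{-5}$. For fixed $n\ge1$, the first step with $R=2^n$ gives
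\begin{equation}
Z(\theta;L_{j+n})=e^{-V_{j+n}f_j(\theta)}\left[1+(b/a)^{16^n}+o(1)\right]\label{one}
\end{equation}
as $j\to\infty$, uniformly in $\theta$. The cases $n=1,2$ show that $\sigma(\theta;L_{j+1})\le16e^{-10}+o(1)$, so $\theta\in\cT_{j+1}$ for large $j$. Every $\sigma$ in the identity
\begin{equation}
F(\theta)=-\frac{\log Z(\theta;L_{j+n})}{V_{j+n}}+\sum_{l\ge j+n}\frac{\sigma(\theta;L_l)}{V_{l+1}}
\end{equation}
is then below $1/100$. Together with (\ref{one}), this gives $|F(\theta)-f_j(\theta)|\le16^{-n}/V_j$ for large $j$. As $n$ is arbitrary, $F(\theta)=f_j(\theta)+o(1/V_j)$. We combine this with (\ref{slope}), (\ref{Fpi}) and $F(2\pi-\theta)=F(\theta)$ to find
\begin{equation}
F(\theta)=F(\pi)-q_\infty|\theta-\pi|+o(|\theta-\pi|),\qquad q/2\le q_\infty\le3q/2 .\label{cusp}
\end{equation}

Finally, consider the untwisted spectrum on $L_j^3$ at $\theta=\pi$. We have $\sum x_i=2+O(\eps_j)$, and (\ref{filter}) reads $\sum x_i(x_i-1)^4=O(\eps_j)$. The weights below $1/2$ thus sum to $O(\eps_j)$. The others are $1+O(\eps_j^{1/4})$, so there are exactly two of them. By (\ref{flow}), $\eps_j$ decays exponentially in $L_j$. The condition (\ref{two}) also gives $Z_{1,0}/Z\to1$. This completes the third result.

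\medskip\noindent
\emph{If (\ref{two}) and (\ref{small}) hold at one scale $L_0$, the vacuum energy has the cusp (\ref{cusp}). At $\theta=\pi$ the theory confines, and the periodic tori $L_j^3$ have two lowest states, with an exponentially small splitting and a gap above them bounded below in $j$. Every $\theta\ne\pi$ near $\pi$ belongs to $\cT$.}
\medskip

The topological charge density is $iF'(\theta)$. Its one-sided values at $\theta=\pi$ are $\pm iq_\infty\ne0$, so CP is spontaneously broken.

\subsection{Other possibilities}

If the conditions of subsection~\ref{CP} fail at every scale, the theory at $\theta=\pi$ might be deconfined or gapless. For even $N$, we can say what confinement alone requires.

Let $E_0\le E_1\le\cdots$ be the levels on the periodic torus $L^3$ at $\theta=\pi$, and put $x_i:=e^{-L(E_i-E_0)}$. We make two assumptions along a sequence $L\to\infty$. The first is confinement in 't~Hooft's sense: $Z_{1,0}/Z\to1$ on the box $(L,L,L,tL)$ for each positive integer $t$. The second is $\sum_ix_i\le S$ for a constant $S$. It allows massless modes, and it holds in a scale invariant theory with a finite torus partition function.

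Let $y_0\ge y_1\ge\cdots$ be the corresponding weights for $m=1$, measured from the same $E_0$. Since $Z_{1,0}\le Z$, both $x_i$ and $y_i$ are at most $S/(i+1)$. We use the fact that a summable decreasing sequence is determined by its power sums with $t\ge2$. Indeed, the limit $t\to\infty$ gives the largest entry and its multiplicity, and one can subtract and repeat.

Equation~(\ref{pair}) holds for all $t$, so the sectors $e$ and $-1-e$ have the same spectrum. For even $N$, this means $y_{2i}=y_{2i+1}$. Any subsequence of sizes has a further subsequence on which all $x_i$ and $y_i$ converge. By confinement and dominated convergence, the two limits have equal power sums for all $t\ge2$, and so they coincide. We obtain the fourth result.

\medskip\noindent
\emph{For even $N$, under these two assumptions, $x_{2i}-x_{2i+1}\to0$ for every $i$. In particular,}
\begin{equation}
L\,(E_1-E_0)\to0 .
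\end{equation}

The infrared theory of a confining phase therefore cannot be a conformal theory with a unique ground state on $T^3$. This argument establishes the doubling of the spectrum, but it does not determine the CP eigenvalues of the partners.

\section{Lattice realization}\label{lattice}

We now construct a lattice theory which satisfies (I)--(III) at every coupling. The charge is of the geometric type introduced by L\"uscher~\cite{Luscher} and extended to twisted bundles in~\cite{Abe}. To obtain (II) along all four axes, we use mirror images of one interpolation rule in neighboring hypercubes.

Consider first the unit hypercube $[0,1]^4$. To each of its faces, and to almost every ${\rm SU}(N)$ link field $U$ on that face, we assign a bundle with connection and with frames at the vertices. We require three things:
\begin{itemize}
\item The parallel transports along the edges are the link variables.
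\item Near each subface, the data are isomorphic to the pull-back of those assigned to the subface.
\item A lattice gauge transformation changes only the frames.
\end{itemize}
An isomorphism which preserves the connection and a frame is unique, so the cocycle conditions for gluing hold automatically.

The assignment is made by induction on the dimension, the edges being trivial. Almost every plaquette variable has a unique logarithm in ${\rm su}(N)$ whose eigenvalues spread by less than $2\pi$. On the plaquette, we take the Abelian connection whose curvature is this logarithm times a fixed bump function of unit integral.

For a face of dimension three or four, the data already chosen define a bundle with connection near its boundary. This bundle is trivial because $\pi_1({\rm SU}(N))=\pi_2({\rm SU}(N))=0$. We choose a trivialization and cut off the gauge potential toward the interior, keeping the curvature small when all plaquettes are near unity. We do this for one representative of each gauge orbit, and extend by covariance. This is consistent, since the stabilizer of almost every $U$ is the center. The choices can be made measurably by the Jankov--von~Neumann selection theorem~\cite{Kechris}. We obtain a gauge invariant function
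\begin{equation}
Q(U):=\frac1{8\pi^2}\int_{[0,1]^4}{\rm tr}\,F\wedge F .
\end{equation}

Now take a periodic lattice whose sides are even and at least four. The twists are factors $z_p=\omega^m$ on the $12$-plaquettes at $x_1=x_2=0$, and $z_p=\omega^k$ on the $34$-plaquettes at $x_3=x_4=0$. Within one hypercube $c$, they can be absorbed into the links, uniquely up to a center gauge transformation. We call the resulting link field $U_c$.

We identify $c$ with $[0,1]^4$ by mapping each coordinate to its distance from the nearest even integer. Let $o_c=\pm1$ be the orientation of this map. Two neighboring hypercubes then use the same rule on their common face. Their connections glue to a smooth connection on an ${\rm SU}(N)/\mathbb{Z}_N$ bundle, whose obstruction class is represented by $z_p$. By the index formula of~\cite{vanBaal},
\begin{equation}
\sum_co_cQ(U_c)\in-\frac{mk}N+\mathbb{Z}.\label{sumrule}
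\end{equation}

It is useful to allow a variable $\chi\in\mathbb{R}/\mathbb{Z}$ on each oriented three-cell, similar to the one in~\cite{Chen}. Its probability measure $d\mu_\kappa$ is proportional to $e^{\kappa\cos2\pi\chi}d\chi$, where $0\le\kappa\le\infty$. At $\kappa=\infty$, we have $\chi=0$ and a theory of link variables alone. With $[\,\cdot\,]$ denoting the representative modulo $1$ in $(-\frac12,\frac12]$, we define
\begin{equation}
\rho_c:=o_c\big[Q(U_c)+o_c(d\chi)_c\big],\qquad P:=\sum_c\rho_c,
\end{equation}
and
\begin{equation}
Z_{m,k}(\theta):=\int dU\,d\mu_\kappa\,\exp\Big(\frac\beta N\sum_p{\rm Re}\,{\rm tr}(z_pU_p)+i\theta P\Big),
\end{equation}
where $dU$ is the normalized Haar measure. For $\kappa=\infty$ and plaquettes near unity, $P$ is the Pontryagin index of the interpolated field.

Property (I) follows from (\ref{sumrule}) and $\sum_c(d\chi)_c=0$. Property (III) holds with $K=6|\beta|+\frac12$.

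For (II), integrate over the interior of the slab $0\le x_4\le1$ at $k=0$, assigning to it half of the action on each boundary. This gives a bounded kernel, and hence a Hilbert--Schmidt operator $W$. Reflection in a lattice hyperplane reverses every $\rho_c$, so for real $\theta$ the next slab gives $W^\dagger$. The twist $k$ inserts $\Omega^k$, where the unitary operator $\Omega$ multiplies the links in the third direction at $x_3=0$ by a generator of the center. It obeys $\Omega^N=1$. It also commutes with $W$, because applying it to both boundaries is a gauge transformation on each hypercube. Therefore,
\begin{equation}
Z_{m,k}={\rm Tr}\,\Omega^k(WW^\dagger)^{L_4/2},
\end{equation}
with $WW^\dagger$ non-negative and of trace class. This is (II) for $\mu=4$, and the other axes are treated in the same way.

The bound (\ref{main}) thus holds for all $\beta$ and $\kappa$. At strong coupling, the conditions of subsections~\ref{LY} and~\ref{CP} can be checked as well. At $\theta=0$, the theory is Wilson's for every $\kappa$. Since $|\log Z|\le6|\beta|V$, we have $\sigma(0;L)\le192|\beta|L^4$, and (\ref{seed}) holds with $L_0=4$ for small $\beta$.

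Next, take $\beta=\kappa=0$. Then $d\chi$ is uniformly distributed subject to having zero sum. The $\rho_c$ are therefore uniform subject to $P\equiv-mk/N$ modulo $1$. A Fourier expansion of this constraint gives
\begin{equation}
Z_{m,k}(\theta)=\sum_{l\in\mathbb{Z}}\omega^{lmk}\,h(\theta+2\pi l)^V,\qquad h(\theta):=\frac{\sin(\theta/2)}{\theta/2},
\end{equation}
a form familiar from strong coupling studies of $\theta$-terms~\cite{Seiberg}. Near $\theta=\pi$, the terms with $l\neq0,-1$ are of relative order $2^{-V}$. Take $q=-h'(\pi)/h(\pi)=1/\pi$. As $L\to\infty$, we have $\eps=O(2^{-V})$ and $M=O(V)$, and $f_L'\to q$ uniformly on $I_L$. Hence (\ref{two}) and (\ref{small}) hold with strict inequalities at some $L_0$. They involve finitely many boxes, so by continuity they persist for small $\beta$ and $\kappa$.

\medskip\noindent
\emph{For every $N\ge2$ and sufficiently small $\beta$, the lattice theory has a Lee--Yang transition at some $\theta_c\in(0,\pi]$, for all $0\le\kappa\le\infty$. If $\kappa$ is also small, it has a first order transition with spontaneous CP violation at $\theta=\pi$.}
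\medskip

These couplings are far from the continuum limit. The thresholds $1/100$ and $\delta_*$, however, do not depend on the lattice spacing, so the same tests apply at weak coupling. We have not optimized $\delta_*$, and our estimates make it very small. Testing (\ref{two}) would also meet the sign problem. The condition (\ref{seed}) has neither difficulty. By the same expansion, or directly from the definition, $Z(0;L)=1$ at $\beta=0$, so $\sigma(0;L)$ is an integral over $\beta$ of the difference between the mean plaquettes on the lattices $L^4$ and $(2L)^4$, multiplied by $96L^4$. Bounding this one number at $\theta=0$ establishes a transition in $\theta$ at that coupling.

\end{document}
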